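\documentstyle[twocolumn,prb,aps]{revtex}
\begin{document}
\draft

\title{Softening and Hardening of the Charge Density Wave Mode in a Compressed $MX$ Chain without a Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact ground state of a two-band, 3/4-filled $MX$ chain with exponential hopping and Born-Mayer repulsion. Among halogen configurations of every period it is the period-four charge-density wave, at every compression, so metallization never occurs. If the repulsion is steeper than the square of the hopping, the chain mode softens, passes through a nonzero minimum, and hardens, remaining Raman allowed throughout. The turnaround seen in Pt$_2$Br$_6$(NH$_3$)$_4$ therefore does not by itself imply a new phase, interchain effects, or electron correlations. It persists when weak Hubbard interactions are treated without approximation.
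\end{abstract}

Halogen-bridged transition-metal ($MX$) chains are among the cleanest examples of the Peierls instability. In the platinum compounds the halogens move toward every second metal atom, forming a charge-density wave (CDW) with four atoms per period. Its strength is controlled by the $M$--$M$ distance $R$, which is imposed by the surrounding template of ligands and counterions and can be reduced by pressure ($P$). The symmetric halogen stretch $\nu_1$ makes the changes visible in Raman scattering.

For Pt$_2$Br$_6$(NH$_3$)$_4$ (PtBrn), local density calculations predicted that $\nu_1$ would fall to zero at an insulator-to-metal transition \cite{alouani}. Kanner {\it et al.} \cite{kanner} found instead that $\nu_1$ softens up to about 35 kbar and then hardens. They noted similar behavior in charged PtCl and PtBr chains, and hardening from the outset in weakly distorted PtI. They inferred that interchain effects or electron-electron interactions are needed, and fitted the turnaround by a transition to a spin-density wave (SDW) in a mean-field treatment of the linear two-band Peierls-Hubbard model \cite{gammel}. As they pointed out, however, $\nu_1$ should be Raman inactive in that phase, whereas it is observed up to 95 kbar. They also remarked that nonlinear couplings should matter at large strain. The importance of an $M$--$X$ repulsion for tuning the CDW had been shown in Ref.~\cite{alouani}.

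Existing exact results do not settle what such nonlinearities do. The periodicity theorems of Kennedy and Lieb and their extensions \cite{kl} concern a single half-filled band. Convergent expansions at other fillings give local minima at weak coupling \cite{bgm}. The closest work is that of Brazovskii, Dzyaloshinskii, and Krichever \cite{bdk}, who solved a chain with exponential hopping and a repulsion proportional to its square. Their energy depends only on spectral data, so the CDW can slide freely. Departures from this integrable point have been treated perturbatively and numerically \cite{dk,cepas}. We use their idea of working with the spectrum, but turn it into a sharp inequality that applies to nonintegrable repulsions and any $M$--$X$ level splitting. This step is needed for the present problem, since we shall find no softening at their integrable point.

We consider classical atoms at zero temperature, with three electrons per $MX$ cell and the Hamiltonian
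\begin{eqnarray}
H&=&\sum_{i,\sigma}\left[-t(r_i)(c^\dagger_{i\sigma}c_{i+1,\sigma}+{\rm H.c.})+e_i\hat n_{i\sigma}\right]\nonumber\\
&&+\sum_i\left[U_i\hat n_{i\uparrow}\hat n_{i\downarrow}+\kappa\,t(r_i)^n\right].
\label{H}
\end{eqnarray}
Here $r_i$ is a bond length, $t(r)=t_0e^{-\gamma r}$, and $e_M=-e_X=e_0\ge0$. The constants $t_0,\gamma,\kappa$ are positive, and $n\ge2$ is real. The template holds the metal atoms a distance $R$ apart, as in Ref.~\cite{bb}; this constraint is relaxed below. Halogen $j$ has bonds $R/2\mp x_j$. Pressure enters through the equation of state $R(P)$ of the host, assumed continuous and decreasing. We let $\bar t=t(R/2)$, which grows with $P$, take any positive value.

Our results are the following, the first three being for $U_M=U_X=0$.

(i) For every $R$, the energy per cell has exactly two minimizers among configurations of arbitrary period, $x_j=\pm(-1)^jx_0$. The distortion $x_0$ is positive, analytic in $R$, and strictly decreasing under compression. The gap never closes, and $\nu_1$ is positive, analytic, and Raman allowed.

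(ii) For every $n>2$ and every $e_0$, compression from large $R$ initially lowers $\nu_1$ from its isolated-molecule value $\nu_*$, while $\nu_1\to\infty$ as $\bar t\to\infty$. Thus $\nu_1$ has a positive minimum inside the CDW phase.

(iii) For $e_0=0$ the whole curve is given by elliptic integrals. It has exactly one turning point for $n=4$ and none for $n=2$, so (ii) cannot be extended to $n=2$.

(iv) Result (i) holds for mobile metal atoms joined by sufficiently stiff springs. On any compact interval of $R$, weak Hubbard interactions leave the chain distorted, and change the frequency of the period-four state by a uniformly small amount.

We begin by reducing the electronic problem to the metal sublattice. The hopping integrals on either side of halogen $j$ are $t_j=\bar te^{\gamma x_j}$ and $t'_j=\bar te^{-\gamma x_j}$. Let
\[
B=2\bar t^{\,2},\qquad A_j=t_j^2+t_j'^2=B\cosh 2\gamma x_j .
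\]
If $T$ is the $M$--$X$ hopping matrix, the one-electron levels are $\pm f(\lambda)$, where
\[
f(\lambda)=(e_0^2+\lambda)^{1/2}
\]
and $\lambda$ runs over the spectrum of $J=TT^\dagger\ge0$. This matrix is tridiagonal, with
\[
J_{jj}=a_j=t_j^2+t_{j-1}'^2,\qquad J_{j,j+1}=t_jt'_j=B/2 .
\]
Let $\rho$ be its density of states, normalized to one. The first moment of $\rho$ is the cell average $\bar A$ of the $A_j$. The levels sum to zero and their top quarter is empty. The electronic energy per cell is therefore $-\Phi$, where $\Phi$ is twice the integral of $f$ over the upper half of the mass of $\rho$. For any $\mu$,
\begin{equation}
\Phi\le\mu+2\int(f-\mu)_+\,d\rho ,
\label{mu}
\end{equation}
with equality when $\mu$ separates the filled from the empty levels.

For the CDW $x_j=(-1)^jx$, $x>0$, all $A_j$ equal one value $A>B$. The $a_j$ alternate between $\lambda_\pm=A\pm D$, where $D=(A^2-B^2)^{1/2}$. The bands of $J$ are $A\pm\xi_k$, with $\xi_k=(A^2-B^2\sin^2k)^{1/2}$. They fill the set
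\[
S=[0,\lambda_-]\cup[\lambda_+,2A],
\]
and $\Phi$ takes the value
\[
F(A)=\langle f(A+\xi_k)\rangle ,
\]
where the average is over $0\le k\le\pi/2$.

The central step is to show that every periodic configuration obeys
\begin{equation}
\Phi\le F(\bar A),
\label{key}
\end{equation}
with equality only if $x_{j+1}=-x_j$ for all $j$. If $\bar A=B$, all $x_j$ vanish and there is nothing to prove. Otherwise we compare with the CDW having $A=\bar A$. We need the Thouless formula \cite{thouless}: for a periodic real symmetric tridiagonal matrix whose positive off-diagonal elements have geometric mean $B/2$, the function
\begin{equation}
L(u)=\int\ln|u-\lambda|\,d\rho(\lambda)-\ln(B/2)
\label{thou}
\end{equation}
is continuous and nonnegative. It vanishes exactly on the spectrum, which is the support of $\rho$.

To use Eq.~\ref{thou} we bound $(f-\mu)_+$ from above by a logarithmic potential. Define
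\begin{eqnarray*}
w(u)&=&f'(u)\,[u/(u-\lambda_-)]^{1/2},\\
Q(z)&=&\sqrt{z-\lambda_-}\,\sqrt{z-\lambda_+}\,\sqrt{z-2A}\,/\sqrt z ,
\end{eqnarray*}
with principal square roots. Since $f$ is increasing and concave, $w$ is positive and strictly decreasing for $u>\lambda_-$. Let $d\omega=du/\{\pi[(u-\lambda_+)(2A-u)]^{1/2}\}$ on the upper band, and set
\begin{equation}
G(z)=Q(z)\int\frac{w(u)}{z-u}\,d\omega(u).
\label{G1}
\end{equation}
The identity $\int d\omega/(z-u)=1/(\sqrt{z-\lambda_+}\sqrt{z-2A})$ gives, for boundary values from above at $\lambda>\lambda_-$,
\begin{equation}
G(\lambda)=f'(\lambda)+Q(\lambda)\int\frac{w(u)-w(\lambda)}{\lambda-u}\,d\omega(u).
\label{G2}
\end{equation}
The integral in Eq.~\ref{G2} is positive, and that in Eq.~\ref{G1} is negative for real $z<\lambda_+$. On the four intervals below, $Q/|Q|$ equals $-i$, $-1$, $i$, and $1$, respectively. Hence
\begin{equation}
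\begin{array}{ll}
{\rm Re}\,G=0,\ \ {\rm Im}\,G>0 & \mbox{on }(0,\lambda_-),\\
0<G<f' & \mbox{on }(\lambda_-,\lambda_+),\\
{\rm Re}\,G=f',\ \ {\rm Im}\,G>0\quad & \mbox{on }(\lambda_+,2A),\\
G>f' & \mbox{on }(2A,\infty).
\end{array}
\label{signs}
\end{equation}

The function $G$ is analytic off $S$ and tends to $g=\int w\,d\omega$ at infinity. It is bounded except for an inverse square root at zero. Cauchy's formula then gives
\[
G(z)=g-\int\frac{d\sigma(u)}{z-u},
\]
where $d\sigma=\pi^{-1}{\rm Im}\,G\,du$ is a positive measure with support $S$. The function
\[
\Psi(\lambda)=c+g\lambda-\int\ln|\lambda-u|\,d\sigma(u)
\]
is continuous, and $\Psi'={\rm Re}\,G$ away from the band edges.

By Eq.~\ref{signs} we can choose $c$ and $\mu$ so that $\Psi=0$ on the lower band and $\Psi=f-\mu$ on the upper band. Across the gap $\Psi$ increases from zero, while $\Psi-(f-\mu)$ decreases to zero. Both are therefore positive there, and $f(\lambda_-)<\mu<f(\lambda_+)$. Beyond $2A$ we have $\Psi>f-\mu$. It follows that
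\[
\Psi(\lambda)\ge[f(\lambda)-\mu]_+\qquad(\lambda\ge0),
\]
with equality exactly on $S$. Moreover, Eq.~\ref{thou} gives
\[
\int\Psi\,d\rho=c+g\bar A-\int[L+\ln(B/2)]\,d\sigma .
\]
For the comparison CDW, Eq.~\ref{mu} is an equality, the spectrum is $S$, and $L=0$ on $S$. Subtracting, we obtain
\begin{equation}
\frac{F(\bar A)-\Phi}{2}\ge\int L\,d\sigma+\int[\Psi-(f-\mu)_+]\,d\rho .
\label{rem}
\end{equation}
Both terms are nonnegative, which proves Eq.~\ref{key}.

Suppose now that equality holds in Eq.~\ref{key}. Both terms in Eq.~\ref{rem} vanish, so the spectrum of $J$ is $S$. The difference between $\rho$ and the CDW density of states then has zero mass and zero potential on its support. Its logarithmic energy is zero, so the two measures coincide. Consider the matrix
\[
Z=(J-A)^2-D^2-B^2/2 ,
\]
a device borrowed from Ref.~\cite{dks}. The cell average of $(Z^2)_{jj}=\sum_lZ_{jl}^2$ depends only on $\rho$. For the CDW the only nonzero elements are $Z_{j,j\pm2}=B^2/4$. These are the same for every configuration, so all other elements must vanish here too:
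\[
(a_j-A)^2=D^2,\qquad a_j+a_{j+1}=2A .
\]
Thus $a_ja_{j+1}=B^2$. On the other hand,
\[
a_j=Be^{\gamma(x_j-x_{j-1})}\cosh\gamma(x_j+x_{j-1}).
\]
Multiplying over an even period shows that every hyperbolic cosine equals one. Hence $x_j=-x_{j-1}$, as claimed.

We next add the repulsion. Writing $A=B\cosh2y$ with $y=\gamma|x|$, its value in one cell is $W(A)=2\kappa\bar t^{\,n}\cosh ny$, and
\begin{equation}
W'(A)=\frac{n\kappa}{2}\,\bar t^{\,n-2}\,\frac{\sinh ny}{\sinh2y}.
\label{W}
\end{equation}
The logarithmic derivative of Eq.~\ref{W} with respect to $y$ is
\[
h(y)=n\coth ny-2\coth2y ,
\]
which is zero for $n=2$ and positive for $n>2$. So $W$ is convex. By Jensen's inequality and Eq.~\ref{key}, the total energy per cell is at least
\begin{equation}
\epsilon(\bar A)=W(\bar A)-F(\bar A),
\label{eps}
\end{equation}
with equality exactly for alternating configurations. A bounded aperiodic configuration cannot lie below $\min\epsilon$ either, since repeating a segment of $N$ cells periodically changes its energy per cell by $O(1/N)$.

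Only a function of one variable remains to be minimized. With $f'$ and $f''$ evaluated at $A+\xi_k$,
\begin{eqnarray}
F'&=&\langle f'\,(1+A/\xi_k)\rangle,\label{F1}\\
F''&=&\langle f''\,(1+A/\xi_k)^2-f'B^2\xi_k^{-3}\sin^2k\rangle<0 .\label{F2}
\end{eqnarray}
Thus $\epsilon''>0$. As $A$ decreases to $B$, $\xi_k\to B\cos k$ and $F'$ diverges, while $W'$ stays finite. As $A\to\infty$, $F'\to0$ while $W'$ is bounded away from zero. There is therefore a unique minimizer $A_0>B$, analytic in $R$ by the implicit function theorem. The gap $f(\lambda_+)-f(\lambda_-)$ is positive.

At fixed $y$, Eq.~\ref{W} is nondecreasing in $\bar t$, and Eq.~\ref{F1} decreases strictly to zero. Consequently $x_0$ decreases strictly under compression, and tends to zero only as $\bar t\to\infty$.

The oscillation of $x$ about $x_0$ is the only zone-center longitudinal displacement that is even under inversion through a metal atom. It is therefore an exact normal mode and, being totally symmetric, is Raman allowed. For halogen mass $M_X$ its frequency is given by
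\begin{equation}
\Omega\equiv M_X(2\pi\nu_1/\gamma)^2=4(A_0^2-B^2)\,\epsilon''(A_0)>0 .
\label{Om}
\end{equation}
This completes the proof of (i).

We turn to the softening, taking $n>2$ and $B\to0$. The strong and weak hopping integrals satisfy $t_+^2=(A+D)/2$ and $t_-=B/(2t_+)$. Near any $A>0$, $\epsilon$ is therefore analytic in $A$, $B^2$, and $B^n$, and
\[
\epsilon=\epsilon_0(A)+B^2\epsilon_1(A)+O(B^n+B^4).
\]
With $v=\frac n2\kappa A^{n/2-1}$ and $p=(e_0^2+2A)^{-1/2}$, the coefficients satisfy
\[
\epsilon_0'=v-p,\qquad \epsilon_1=(p/2-v)/(4A).
\]
The isolated $X$--$M$--$X$ molecule has $A=A_*$, the unique root of $v=p$. Put
\[
m=n/2-1>0,\qquad s=A_*/(e_0^2+2A_*)>0 .
\]
Measuring $A$ and $B$ in units of $A_*$, and $\epsilon$ in units of $A_*p(A_*)$, we have at $A_*$
\begin{eqnarray*}
\epsilon_0''&=&m+s,\qquad \epsilon_0'''=m(m-1)-3s^2,\\
4\epsilon_1'&=&(1-s)/2-m,\\
4\epsilon_1''&=&3s^2/2+s-m^2+3m-1 .
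\end{eqnarray*}
To order $B^2$ the minimizer shifts by $-B^2\epsilon_1'/\epsilon_0''$, so Eq.~\ref{Om} changes by
\[
4B^2\left[\epsilon_1''-\epsilon_0''-(2\epsilon_0''+\epsilon_0''')\,\epsilon_1'/\epsilon_0''\right].
\]
Collecting terms and restoring the units, we find
\begin{eqnarray}
\nu_1^2/\nu_*^2&=&1-C\,(B/A_*)^2+O(B^n+B^4),\label{soft}\\
C&=&\frac{(1+s)m^2+3(1+s+s^2)m+s(4+s)}{8(m+s)^2}.\nonumber
\end{eqnarray}
Every term of $C$ is positive. Analyticity in $B^2$ and $B^n$ allows us to differentiate Eq.~\ref{soft}, so $\nu_1$ decreases strictly under compression at large $R$.

In the opposite limit $y=\gamma x_0\to0$, and $D=B\sinh2y$. For $\lambda\ge B$ we have $f'(\lambda)\le f'(B)$ and $|f''(\lambda)|\le f'(B)/(2B)$. Also
\[
\langle A/\xi_k\rangle=O(|\ln y|),\qquad\langle A^2/\xi_k^2\rangle=A/D .
\]
We estimate the three contributions to Eq.~\ref{Om} in units of $Bf'(B)$. The repulsion gives $4D^2W''=2DhF'$, because $W'=F'$ at the minimum; this is $O(y^2|\ln y|)$. The first term of Eq.~\ref{F2} gives $O(y)$. With $\zeta=(B/D)\cos k$, the second term gives
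\[
\frac8\pi\int_0^{B/D}\frac{f'(A+\xi_k)}{f'(B)}\,\frac{\sin k\,d\zeta}{(1+\zeta^2)^{3/2}},
\]
which tends to $8/\pi$ by dominated convergence. Hence
\begin{equation}
\Omega=\frac{8\bar t^{\,2}}{\pi(e_0^2+2\bar t^{\,2})^{1/2}}\,[1+o(1)].
\label{hard}
\end{equation}
This grows without bound, and together with Eqs.~\ref{Om} and \ref{soft} it proves (ii).

The leading term of Eq.~\ref{hard} contains neither $\kappa$ nor $n$. This is the familiar cancellation of the bare stiffness from the amplitude mode of a weak CDW \cite{lra}. What remains is proportional to the square of the electron-phonon coupling $|dt/dr|$ times the density of states. With linear hopping the coupling is constant, whereas here it grows as $\gamma\bar t$. The same mechanism offers a qualitative explanation of why PtI, whose CDW is already weak at 1 bar, only hardens.

For $e_0=0$ the curve between these limits can be found explicitly. Squaring verifies that
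\[
(A+\xi_k)^{1/2}=\bar t\sum_\pm(\cosh2y\pm\sin k)^{1/2}.
\]
Thus $F=\bar t\,\Gamma(y)$, where $\Gamma=2\langle\chi^{1/2}\rangle_\theta$ and $\chi=\cosh2y+\cos\theta$, averaged over $0\le\theta\le\pi$. Integrating the derivative of $\chi^{-1/2}\sin\theta$ gives $\sinh^22y\,\langle\chi^{-3/2}\rangle_\theta=\langle\chi^{1/2}\rangle_\theta$, or
\begin{equation}
\Gamma''=2\coth(2y)\,\Gamma'-\Gamma .
\label{ode}
\end{equation}
The equilibrium condition and the curvature $\Omega=d^2\epsilon/dy^2$ become
\begin{equation}
2n\kappa\bar t^{\,n-1}\sinh ny=\Gamma',\qquad \Omega=\bar t\,(\Gamma+h\Gamma').
\label{par}
\end{equation}
Let $q=t_-/t_+=e^{-2y}$, which increases from 0 to 1 under compression. Then $\chi=|1+qe^{i\theta}|^2/(2q)$ and $\bar t=t_+\sqrt q$. In terms of the complete elliptic integrals ${\bf K}$ and ${\bf E}$ of modulus $q$,
\begin{eqnarray*}
\langle|1+qe^{i\theta}|^{-1}\rangle_\theta&=&(2/\pi){\bf K},\\
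\langle|1+qe^{i\theta}|\rangle_\theta&=&(2/\pi)[2{\bf E}-(1-q^2){\bf K}].
\end{eqnarray*}
By Parseval's identity for $(1+qe^{i\theta})^{\mp1/2}$, both averages increase from one as $q$ grows. Equation \ref{par} now reads
\begin{eqnarray}
n\kappa t_+^{n-1}&=&\frac{2\sqrt2}{\pi}\,\frac{1-q^2}{1-q^n}\,{\bf K},\label{ell1}\\
\Omega&=&\frac{2\sqrt2}{\pi}\,t_+\left[2{\bf E}+(h-1)(1-q^2){\bf K}\right].\label{ell2}
\end{eqnarray}

These formulas limit the depth of the minimum. At $q=0$ they give $t_+=t_*\equiv[\sqrt2/(n\kappa)]^{1/(n-1)}$ and $\Omega=\sqrt2(n-1)t_*$. For all $q$ we have $\Omega\ge\bar t\,\Gamma\ge\sqrt2t_+$ and $(1-q^2)/(1-q^n)\ge2/n$. At every pressure, therefore,
\begin{equation}
\nu_1^2/\nu_*^2\ge(2/n)^{1/(n-1)}/(n-1).
\end{equation}
For $n=2$, $\Omega$ is proportional to the product of the two averages above, so the mode hardens monotonically.

For $n=4$ put $\tau=\tanh2y$ and $\eta=\Gamma/\Gamma'>0$. Then $h=2\tau$, $\tau'=2(1-\tau^2)$, and, by Eq.~\ref{ode}, $\eta'=1+\eta^2-2\eta/\tau$. Differentiating Eq.~\ref{par} along the equilibrium curve gives
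\[
\frac{d\ln\Omega}{dy}=\frac{-Y}{3(\eta+2\tau)},\quad Y=\eta^2+10\eta\tau+16\tau^2-27 .
\]
As $y\to0$, $\eta$ diverges and $Y>0$. For large $y$, Eq.~\ref{soft} shows that $Y<0$. At a zero of $Y$ we have $\eta=3(3+\tau^2)^{1/2}-5\tau$, and
\[
\tau Y'/36=4\tau(2+\tau^2)(3+\tau^2)^{1/2}-(4\tau^4+17\tau^2+3).
\]
The difference of the squares of these two terms is $3(1-\tau^2)(8\tau^4+27\tau^2-3)$. It changes sign once on $0<\tau<1$, at $\tau_0$ say. Zeros of $Y$ below $\tau_0$ are downward crossings, so there is at most one. Zeros above $\tau_0$ would be upward crossings, after which $Y$ could not become negative again, so there are none. Hence $Y$ changes sign exactly once, which completes (iii).

The minimum can occur at a moderate compression. For $n=3$, tabulated values of ${\bf K}$ and ${\bf E}$ in Eqs.~\ref{ell1} and \ref{ell2} give
\[
\begin{array}{c|ccccc}
q&0.4&0.6&0.8&0.9&0.99\\ \hline
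\bar t/t_*&0.61&0.74&0.87&0.96&1.19\\
\nu_1/\nu_*&0.88&0.81&0.78&0.79&0.87
\end{array}
\]
Take $\gamma=1.6$ \AA$^{-1}$, the ratio of intersite coupling to hopping in Ref.~\cite{kanner}. Going from $q=0.4$ to $q=0.8$ then shortens $R$ by about 0.4 \AA\ and lowers $\nu_1$ by 12\%. The long and short bonds still differ by 0.14 \AA\ near the minimum. These figures indicate the scale of the effect and are not a fit, which would require $R(P)$.

We now release the metal atoms. Let their spacings $R_j$ have mean $R$ and cost $\frac12K_{MM}(R_j-R)^2$ each. Because the hopping is exponential, the geometric mean of $t_jt'_j$ is still $B/2$. Also $\bar A\ge B$, with equality only for the uniform chain. The proof of the inequality in Eq.~\ref{key} thus applies unchanged, and concavity gives
\[
\Phi\le F(A_0)+F'(A_0)(\bar A-A_0).
\]
Let $\phi(R')$ be the minimum of
\[
\kappa(t_j^n+t_j'^n)-F'(A_0)A_j
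\]
over the halogen position in a cell of length $R'$. By convexity of $W$, the minimum for $R'=R$ is attained at $A_0$. The energy per cell therefore exceeds $\epsilon(A_0)$ by at least the cell average of
\begin{eqnarray}
&&\phi(R_j)-\phi(R)-\phi'(R)(R_j-R)\nonumber\\
&&\qquad{}+\mbox{$\frac12$}K_{MM}(R_j-R)^2 ,
\label{cell}
\end{eqnarray}
where we have inserted a linear term that averages to zero.

For $n=2$ we have $F'(A_0)=\kappa$ and $\phi=0$, so Eq.~\ref{cell} is positive for $R_j\ne R$ whenever $K_{MM}>0$. For $n>2$, $\phi$ is bounded below, and it is smooth near $R$ because $W''(A_0)>0$. Equation \ref{cell} is then positive for all $R_j\neq R$ once $K_{MM}$ exceeds a finite threshold, which can be chosen uniformly on compact intervals of $R$. Every minimizer then has $R_j=R$, and (i) applies.

Finally we restore the Hubbard terms, keeping the metals fixed and $R$ in a compact interval. They change the energy per cell of any configuration by at most $\bar U=|U_M|+|U_X|$. By Eq.~\ref{eps}, a configuration whose interacting energy does not exceed that of our CDW must satisfy
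\begin{equation}
\epsilon(\bar A)-\epsilon(A_0)\le2\bar U .
\label{U}
\end{equation}
The undistorted chain, whether metallic or a pure SDW, is thus excluded whenever $2\bar U<\epsilon(B)-\epsilon(A_0)$. The right side has a positive minimum on the interval.

For the frequency we use a theorem of De Roeck and Salmhofer \cite{drs}. Suppose that a finite-range free-fermion Hamiltonian has a gap at the chemical potential, and add even, finite-range terms with small coefficients. Then the ground state stays unique and gapped. Truncated correlations are analytic in the coefficients and decay exponentially in imaginary time, with a bound proportional to the volume for two sums of local terms. The radius of analyticity and the constants are independent of size and temperature.

We take as coefficients $U_M$, $U_X$, and the changes of $t_\pm$ from their CDW values. Second derivatives of the free energy per cell are time integrals of these correlations, and so are uniformly bounded analytic functions. By Vitali's theorem the infinite-volume ground-state energy is analytic in the four coefficients. The gap keeps the filling at 3/4.

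For small $\bar U$, Eq.~\ref{U} confines the best alternating configuration to this analytic neighborhood, where the curvature in $x$ stays positive. It is therefore unique up to sign and gapped. Its frequency is analytic in $R$ and, by compactness, converges uniformly to that of Eq.~\ref{Om} as $\bar U\to0$. This proves (iv). For $n>2$, result (ii) provides an interval on which $\nu_1$ is larger at both ends than at some interior point, so the turnaround persists at small $\bar U$. For $\bar U\ne0$ we have not excluded distortions of longer period.

In conclusion, we have proved that a single anharmonic two-band chain avoids metallization at every compression, and that its chain mode softens and then hardens without changing symmetry. This reproduces the qualitative pressure dependence of $\nu_1$ in PtBrn while removing the selection-rule conflict of the SDW interpretation. It holds for every level splitting and every Born-Mayer repulsion with $n>2$, which offers a reason for the similar behavior of different $MX$ solids. Real crystals may undergo transitions as well, as reported for PtCl \cite{kuroda}, and our classical, zero-temperature treatment will fail once the gap approaches the phonon or thermal energy. The mechanism can be tested by diffraction: it requires the bond alternation to stay finite and to decrease smoothly through the pressure at which $\nu_1$ is lowest.

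\begin{references}
\bibitem{alouani} M. Alouani, J.W. Wilkins, R.C. Albers, and J.M. Wills, Phys. Rev. Lett. {\bf 71}, 1415 (1993); cond-mat/9308025.
\bibitem{kanner} G.S. Kanner, J.T. Gammel, S.P. Love, S.R. Johnson, B. Scott, and B.I. Swanson, Phys. Rev. B {\bf 50}, 18682 (1994); cond-mat/9410079.
\bibitem{gammel} J.T. Gammel, A. Saxena, I. Batisti\'c, A.R. Bishop, and S.R. Phillpot, Phys. Rev. B {\bf 45}, 6408 (1992).
\bibitem{kl} T. Kennedy and E.H. Lieb, Phys. Rev. Lett. {\bf 59}, 1309 (1987); E.H. Lieb and B. Nachtergaele, Phys. Rev. B {\bf 51}, 4777 (1995); D. Gontier, A. Kouande, and \'E. S\'er\'e, arXiv:2211.09588.
\bibitem{bgm} G. Benfatto, G. Gentile, and V. Mastropietro, J. Stat. Phys. {\bf 92}, 1071 (1998); V. Mastropietro, cond-mat/0111164.
\bibitem{bdk} S.A. Brazovskii, I.E. Dzyaloshinskii, and I.M. Krichever, Sov. Phys. JETP {\bf 56}, 212 (1982). Their solution covers the ground state at $e_0=0$, $n=2$.
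\bibitem{dk} I.E. Dzyaloshinskii and I.M. Krichever, Sov. Phys. JETP {\bf 56}, 908 (1982).
\bibitem{cepas} O. C\'epas and P. Qu\'emerais, SciPost Phys. {\bf 14}, 051 (2023).
\bibitem{bb} D. Baeriswyl and A.R. Bishop, J. Phys. C {\bf 21}, 339 (1988).
\bibitem{thouless} D.J. Thouless, J. Phys. C {\bf 5}, 77 (1972). For the periodic case see B. Simon, {\it Szeg\H{o}'s Theorem and Its Descendants} (Princeton University Press, 2011), Chap.~5.
\bibitem{dks} D. Damanik, R. Killip, and B. Simon, Ann. Math. {\bf 171}, 1931 (2010).
\bibitem{lra} P.A. Lee, T.M. Rice, and P.W. Anderson, Solid State Commun. {\bf 14}, 703 (1974).
\bibitem{drs} W. De Roeck and M. Salmhofer, Commun. Math. Phys. {\bf 365}, 773 (2019); arXiv:1712.00977, Theorems 1--3.
\bibitem{kuroda} N. Kuroda, M. Sakai, Y. Nishina, and K. Sasaki, Phys. Rev. Lett. {\bf 68}, 3056 (1992).
\end{references}
\end{document}
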